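# Density and realization theorems for the dynamics of CMC surfaces in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimal invariant sets in the space $\mathcal T(M)$ of translational limits of a properly embedded surface $M\subset\mathbb R^3$ with nonzero constant mean curvature and bounded second fundamental form. We sharpen the Dynamics and Minimal Element Theorems of Meeks and Tinaglia by showing that a dense set of surfaces in each minimal set has an area density and a genus density. We then prove a converse to the Dynamics Theorem: every minimal subshift of $\{0,1\}^{\mathbb Z^d}$, $d=2,3$, is coded by a minimal invariant set of embedded CMC surfaces. As a consequence, the conjecture of Meeks and Tinaglia that every minimal element has these densities is false in both of the cases they left open, for area as well as for genus.

*Mathematics Subject Classification:* Primary 53A10, Secondary 37B10, 53C42.

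## 1. Introduction.

A basic way to study a noncompact surface is to view it from points that tend to infinity. Let $M\subset\mathbb R^3$ be a connected, noncompact, properly embedded surface with nonzero constant mean curvature (CMC) and bounded second fundamental form. Meeks and Tinaglia [12] associated to $M$ a compact space $\mathcal T(M)$ of translational limits; see also the survey [11]. Their Dynamics Theorem produces minimal invariant subsets of $\mathcal T(M)$, whose members are called minimal elements. By their Minimal Element Theorem, the area of a minimal element $\Sigma$ grows linearly, quadratically or cubically.

They conjectured that this growth has a well-defined leading coefficient. More precisely, if $\mathbb B(R)$ is the ball of radius $R$ about the origin, then for $n=1,2,3$ the limits
$$\lim_{R\to\infty}R^{-n}\operatorname{Area}[\Sigma\cap\mathbb B(R)],\qquad \lim_{R\to\infty}R^{-n}\operatorname{Genus}[\Sigma\cap\mathbb B(R)]\tag{1.1}$$
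should exist and agree with the uniform upper and lower growth constants of $\Sigma$. Their theorem gives the case $n=1$.

In Section 2 we prove the part of this conjecture that is true.

> *Every minimal invariant set contains a dense set of surfaces for which the limits (1.1) exist. Each upper or lower growth constant is attained as such a limit.*

Our main result, stated in Section 3, shows how varied the minimal sets are.

> *For $d=2,3$, delete spheres from the $d$-dimensional close packing at an arbitrary subset of a fixed sublattice. After a small strain, the remaining spheres are approximated by an embedded CMC surface, with a curvature bound independent of the subset. Every minimal subshift of $\{0,1\}^{\mathbb Z^d}$ is coded in this way by a minimal invariant set.*

This settles the rest of the conjecture.

> *For $n=2$ and for $n=3$ there is an embedded minimal element, with no translational symmetry, for which neither limit in (1.1) exists.*

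The construction of CMC surfaces from spheres and small necks is due to Kapouleas [5] and was developed further in [1, 6, 9, 10]. Section 4 gives a version that is uniform over infinite graphs. It uses the balancing formulas of Korevaar, Kusner and Solomon [7], weighted estimates on necks of the kind found in [6, 9, 10], and a splitting into inner and outer equations as in [3]. The closest earlier results on disorder concern minimal surfaces: Mazet and Traizet [8], Morabito and Traizet [13], and Chen and Traizet [2] constructed examples governed by sequences indexed by $\mathbb Z$.

Disorder in two or three directions presents an additional difficulty. A missing sphere changes the necks at distance $r$ by a relative amount of order $r^{-d}$, and this is not summable over a set of positive density. In Section 5 we cancel these effects at all scales by omitting suitably chosen necks. Section 6 completes the proofs.

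## 2. The Density Theorem for minimal elements.

Let $M$ be as in the introduction. We recall the terminology of [12].

**Definition 2.1.** $\mathbb T(M)$ is the set of limits of the surfaces $M-p_k$, where $p_k\in M$ diverges, and $\mathcal T(M)$ is the set of their pointed components through the origin. A set $\Delta\subset\mathcal T(M)$ is *invariant* if $\mathcal T(\Sigma)\subset\Delta$ for every $\Sigma\in\Delta$. It is *minimal* if it is minimal among nonempty invariant sets.

Let $\Sigma(p,R)$ be the component of $\Sigma\cap\mathbb B(p,R)$ through $p$. Put
$$A_{\sup}(\Sigma,n)=\limsup_{R\to\infty}\sup_{p\in\Sigma}\frac{\operatorname{Area}\Sigma(p,R)}{R^n},\qquad A_{\inf}(\Sigma,n)=\liminf_{R\to\infty}\inf_{p\in\Sigma}\frac{\operatorname{Area}\Sigma(p,R)}{R^n}.$$
The constants $G_{\sup}$ and $G_{\inf}$ are defined in the same way using genus.

We use the following consequences of Theorems 2.3 and 3.3 of [12].

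**Theorem 2.2 (Meeks–Tinaglia).** *The space $\mathcal T(M)$ is compact, its members satisfy uniform local area bounds, and it contains minimal sets. A nonempty set $\Delta\subset\mathcal T(M)$ is minimal exactly when $\mathcal T(\Sigma)=\Delta$ for all $\Sigma\in\Delta$. Every minimal element $\Sigma$ has the following properties.*

1. *$\mathbb T(\Sigma)=\mathcal T(\Sigma)$, and $d_\Sigma(p,q)\le C(1+|p-q|)$ for some $C$.*
2. *If $\Sigma$ lies in a halfspace, it has a plane of Alexandrov symmetry parallel to the boundary.*
3. *Each of $A_{\inf}(\Sigma,3)$, $G_{\inf}(\Sigma,3)$ vanishes exactly when $\Sigma$ has a plane of Alexandrov symmetry. In that case $\Sigma$ lies in a slab about this plane.*
4. *Each of $A_{\inf}(\Sigma,2)$, $G_{\inf}(\Sigma,2)$ vanishes exactly when $\Sigma$ is a Delaunay surface.*

**Conjecture 2.3** ([12, Conjecture 3.5]). *For every minimal element $\Sigma$ and $n=1,2,3$, the limits (1.1) exist in $[0,\infty]$. The first equals both $A_{\inf}(\Sigma,n)$ and $A_{\sup}(\Sigma,n)$, and the second equals both $G_{\inf}(\Sigma,n)$ and $G_{\sup}(\Sigma,n)$.*

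We say that a minimal set has *dimension* $d=1$ if its members are Delaunay surfaces, $d=2$ if they are not Delaunay but have planes of Alexandrov symmetry, and $d=3$ otherwise. For a surface $X$, write $\Theta(X)=(\operatorname{Area}X,\operatorname{Genus}X)$.

**Theorem 2.4 (Density Theorem).** *Let $\Delta\subset\mathcal T(M)$ be a minimal set of dimension $d$. There is a nonempty compact convex set $\mathcal R\subset\mathbb R^2$ for which the following statements hold.*

1. *For every $\Sigma\in\Delta$, the two coordinate projections of $\mathcal R$ are $[A_{\inf}(\Sigma,d),A_{\sup}(\Sigma,d)]$ and $[G_{\inf}(\Sigma,d),G_{\sup}(\Sigma,d)]$.*
2. *Every extreme point of $\mathcal R$ equals $\lim R^{-d}\Theta(\Sigma\cap\mathbb B(R))$ for a dense set of $\Sigma\in\Delta$.*
3. *For a dense set of $\Sigma\in\Delta$, the lower and upper limits of the coordinates of $R^{-d}\Theta(\Sigma\cap\mathbb B(R))$ are the four constants in item 1.*
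4. *Conjecture 2.3 holds for the members of $\Delta$ if and only if $\mathcal R$ is a point.*

*Proof.* Fix $\Sigma\in\Delta$. According as $d=1,2,3$, let $\mathbb E$ be its axis, its plane of Alexandrov symmetry, or $\mathbb R^3$.

The Hausdorff distance between $\Sigma$ and $\mathbb E$ is finite. This is clear for $d=1$. Otherwise, suppose that points of $\mathbb E$ lie arbitrarily far from $\Sigma$, and translate their nearest points on $\Sigma$ to the origin. In the limit we obtain a member of $\Delta$ in a halfspace whose normal is parallel to $\mathbb E$. For $d=3$ this contradicts item 2 of Theorem 2.2. For $d=2$ the limit lies in two perpendicular slabs and so has linear area growth, contrary to item 4 of that theorem.

Translate so that $0\in\mathbb E$, and let $\mathcal H$ be the closure of $\{\Sigma-x:x\in\mathbb E\}$ under smooth convergence on compact sets. By Theorem 2.2, $\mathcal H$ is compact, it consists of the same surfaces as $\Delta$ up to translation, and every $\mathbb E$-orbit in it is dense.

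Let $\operatorname{pr}$ be orthogonal projection to $\mathbb E$. Choose $\phi\in C_c(\mathbb E)$ whose integral is the volume of the unit $d$-ball. With $K_S$ the Gaussian curvature, define a continuous map $f:\mathcal H\to\mathbb R^2$ by
$$f(S)=\int_S(\phi\circ\operatorname{pr})\,\Big(1,-\frac{K_S}{4\pi}\Big)\,dA.$$
Let $f_R(S)$ be the average of $f(S-x)$ over $x\in\mathbb E\cap\mathbb B(R)$. We claim that, for each $S\in\mathcal H$ and uniformly in $p\in S$,
$$R^{-d}\Theta(S\cap\mathbb B(p,R))\quad\text{and}\quad R^{-d}\Theta(S(p,R))\quad\text{both equal}\quad f_R(S-\operatorname{pr}p)+O(1/R).\tag{2.1}$$

The part of $S$ within bounded distance of $\partial\mathbb B(p,R)$ has area $O(R^{d-1})$. Triangulate $S$ by triangles of uniformly controlled size and shape. Then $S\cap\mathbb B(p,R)$ lies between regular neighborhoods of two subcomplexes which differ only near $\partial\mathbb B(p,R)$. Each has $O(R^{d-1})$ components and boundary curves. The Gauss–Bonnet formula and the monotonicity of genus give (2.1) for $S\cap\mathbb B(p,R)$.

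Every segment joining two points of $S$ stays within bounded distance of $S$. By item 1 of Theorem 2.2, it can therefore be followed at bounded distance by a path in $S$. Hence $S\cap\mathbb B(p,R-C)\subset S(p,R)$, which proves the rest of (2.1).

Let $\mathcal R$ be the set of integrals of $f$ against $\mathbb E$-invariant probability measures on $\mathcal H$. Weak limits of averages over balls of growing radius are invariant. Thus $\operatorname{dist}(f_R(S),\mathcal R)\to0$ uniformly in $S$.

The measures over an extreme point of $\mathcal R$ form a closed face of the set of invariant measures, so one of them is ergodic. By Wiener's pointwise ergodic theorem [15], $f_R(S)$ converges to that extreme point for some $S$, and then for all translates of $S$. This proves item 2. Since every orbit is dense, item 1 follows from (2.1).

For each $k$, consider the set of $S$ such that a given coordinate of $f_R(S)$ is within $1/k$ of its maximum on $\mathcal R$ for some $R>k$. This set is open, and it is dense by the previous paragraph. The same holds for minima, so Baire's theorem gives item 3.

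For $n\ne d$, Theorem 2.2 and (2.1) show that the area quantities in Conjecture 2.3 are all zero or all infinite, and likewise the genus quantities. Item 4 follows. $\square$

## 3. The Realization Theorem.

From now on $d\in\{2,3\}$, $m=d(d+1)/2$, and the mean curvature is that of the unit sphere. Let $e_1,\dots,e_m$ be the edge vectors of a regular unit simplex in $\mathbb R^d\subset\mathbb R^3$, with $e_1,\dots,e_d$ issuing from one vertex. They generate the hexagonal or face-centered cubic lattice $\Lambda$. The unit spheres centered on $2\Lambda$ form a close packing.

**Definition 3.1.** Let $N\ge3$ and $\delta>0$. A surface *carries* a set $V\subset N\Lambda$ if there are points $x_v\in\mathbb R^3$, $v\in\Lambda$, with
$$|x_v-x_{v'}-2(v-v')|\le\delta|v-v'|,$$
such that the surface is within Hausdorff distance $\delta$ of the union of the unit spheres about the points $x_v$, $v\notin V$.

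For small $\delta$, the surface determines $V$ up to translation. Indeed, given two such descriptions, the centers of their spheres correspond bijectively with error less than $1/10$. This bijection preserves lattice differences between neighbors, so it is a lattice translation.

We identify subsets of $N\Lambda$ with elements of $\{0,1\}^{\mathbb Z^d}$. A *minimal subshift* is a nonempty closed translation-invariant family of such subsets in which every orbit is dense.

**Theorem 3.2 (Realization Theorem).** *For $d=2,3$ there is an integer $N$ such that, for each sufficiently small $\delta>0$, there is a constant $C$ for which the following statements hold.*

1. *Every $V\subset N\Lambda$ is carried by a connected, properly embedded surface with mean curvature $1$ and second fundamental form bounded by $C$.*
2. *There is one such surface $M$ with the following property. For every minimal subshift $\Omega$, the space $\mathcal T(M)$ contains a minimal set $\Delta$ of dimension $d$, consisting of embedded surfaces, such that the sets carried by members of $\Delta$ are exactly the members of $\Omega$.*

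**Corollary 3.3.** *For $n=2$ and for $n=3$ there is an embedded minimal element $\Sigma$, invariant under no nonzero translation, for which neither limit in (1.1) exists. Moreover,*
$$0<A_{\inf}(\Sigma,n)<A_{\sup}(\Sigma,n)<\infty,\qquad 0<G_{\inf}(\Sigma,n)<G_{\sup}(\Sigma,n)<\infty.$$

Both results are proved in Section 6. The next two sections use the following notation.

The *edges* of $\Lambda$ are the segments $[v,v+e_i]$, and such an edge is *based* at $v$. An *edge field* assigns to each oriented edge a vector in $\mathbb R^d$ which changes sign with the orientation. The direction $e$ of an edge is itself an edge field. We write $\xi(v)$ for the values of $\xi$ on the edges based at $v$. Multiplication by $1_Q$ restricts a field to a set $Q$ of edges, or to the edges based in a set $Q$ of vertices. The field $\nabla u$ has value $u(v+e)-u(v)$, and $\operatorname{div}F(v)$ is the sum of $F$ over the edges leaving $v$.

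## 4. CMC surfaces modeled on a strained sphere packing.

Fix $\kappa\ge2$ and consider the convex sets
$$\mathcal C_e=\{\xi\in\mathbb R^d:\ |\xi|\le\kappa,\ 1+\langle\xi,e\rangle\ge1/\kappa\}.$$
In this section constants depend only on $\kappa$. The number $\tau>0$ is small, and $\gamma=\tau\log(1/\tau)$.

**Proposition 4.1.** *Let $\Gamma$ be a subgraph of $\Lambda$, and let $\xi$ be an edge field with $\xi\in\mathcal C_e$ on the edges of $\Gamma$. There is an edge field $E=E(\Gamma,\xi)$, vanishing off $\Gamma$, for which the following statements hold. Here $\varepsilon=C/\log(1/\tau)$, and the* force *on an edge of $\Gamma$ is*
$$F=(1+\langle\xi,e\rangle)e+E.$$

1. *We have $|E|\le\varepsilon$ and*
$$|E(\Gamma,\xi)-E(\Gamma',\xi')|(v)\le\varepsilon\sum_y2^{-|v-y|}\eta_y.$$
*Here $\eta_y=1$ if the graphs differ at $y$, and $\eta_y=\min\{1,|\xi-\xi'|(y)\}$ otherwise.*

2. *There is an $\mathbb R^3$-valued edge field $\mathsf t$ with $|\mathsf t|\le\varepsilon$ such that, whenever the forces on the edges of $\Gamma$ leaving $v$ sum to zero, the same edges satisfy*
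$$\sum\big[(e+\gamma(e+\xi))\times F+\mathsf t\big]=0.$$

3. *Suppose that $\Gamma$ is connected, that $\xi=\nabla u$ with $|\xi|\le\kappa$, that $\xi\in\mathcal C_e$ on every lattice edge joining two vertices of $\Gamma$, and that the forces sum to zero at every vertex. Then there is a connected, properly embedded surface $M(\Gamma,\xi)$ with mean curvature $1$ and second fundamental form at most $C/\tau$.*

   *It is a union of genus zero pieces $\Sigma_v$, $v\in\Gamma$, joined along one circle for each edge of $\Gamma$. Uniformly as $\tau\to0$, the piece $\Sigma_v$ has area $4\pi+o(1)$ and Hausdorff distance $o(1)$ from the unit sphere about*
$$x_v=2v+2\gamma(v+u(v)-u(0)).$$
*The surface depends continuously on $(\Gamma,\xi)$ in the product topology, and shifting $(\Gamma,\xi)$ translates it.*

*Proof.* The construction near $v$ uses only the relative positions
$$x_{v+e}-x_v=2(e+\gamma(e+\xi)),$$
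so it makes sense even when $\xi$ is not a gradient.

Put $\rho=1/10$. The unknowns are a function $f_v\in C^{2,1/2}(S^2)$ for each vertex of $\Gamma$, and a function $w_e$ on $[-3\rho,3\rho]\times S^1$ for each edge of $\Gamma$. On this cylinder let $\varrho=(t^2+\tau^2)^{1/2}$. The norm of $w$ in $C^{k,1/2}_b$ is the $C^{k,1/2}$ norm of $\varrho^{-b}w$ in the metric $\varrho^{-2}dt^2+d\theta^2$. We require
$$\|f_v\|_{C^{2,1/2}}\le C_0,\qquad \|w_e\|_{C^{2,1/2}_{4/3}}\le1,\tag{4.1}$$
where $C_0$ is chosen below. We write $O^1(a)$ for a quantity whose size, and whose Lipschitz constant in $(f,w,\xi)$, are at most $Ca$.

*The necks.* For $0<\sigma<1/4$, let $r_-<r_+$ be the roots of $r^2-r+\sigma$. The Delaunay surface of flux $2\pi\sigma$ has a meridian $(r(t),z(t))$, parametrized by arclength, given by
$$r^2=r_-^2\cos^2t+r_+^2\sin^2t,\qquad z'=r+\sigma/r,\qquad z(0)=0.\tag{4.2}$$
Its Jacobi operator is
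$$J=\partial_t^2+(r'/r)\partial_t+r^{-2}\partial_\theta^2+2+2\sigma^2r^{-4}.$$
The centers of consecutive bulges are at distance $2\ell(\sigma)$, where $\ell=z(\pi/2)$. The standard expansions of complete elliptic integrals give
$$\ell=1+\sigma\log(1/\sigma)+O(\sigma),\qquad \ell'=\log(1/\sigma)+O(1).$$

Let $\nu$ denote the position vector of $S^2$. For an edge leaving $v$ in direction $e$, put $a_{v,e}=f_v(e)e+\nabla_{S^2} f_v(e)$. Then $f_v-\langle a_{v,e},\nu\rangle$ vanishes at $e$ together with its gradient.

On this edge we use the Delaunay surface with consecutive bulge centers $x_v+\tau a_{v,e}$ and $x_{v+e}+\tau a_{v+e,-e}$. By the expansions of $\ell$, its parameter $\sigma=\mu_e\tau$ and its axis direction $\hat e$ satisfy
$$\mu_e=1+\langle\xi,e\rangle+O^1(1/\log(1/\tau)),\qquad \hat e=e+O^1(\gamma).\tag{4.3}$$
Parametrize it by $Y(t,\theta)$, using (4.2) and the smallest rotation taking $e$ to $\hat e$. Regard $(|t|,\theta)$ as polar coordinates about $e$ on the sphere of $v$ when $t<0$, and about $-e$ on the sphere of $v+e$ when $t>0$. We describe the first side; the second is treated identically.

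Over the annulus $\rho/3\le|t|\le4\rho$, the Delaunay surface is a radial graph about $x_v$. Its radial function is smooth in $(\sigma,\tau a_{v,e},\hat e)$ up to $\sigma=0$, and equals $1$ when $\sigma$ and $\tau a_{v,e}$ vanish. It therefore has the form
$$1+\tau(\langle a_{v,e},\nu\rangle+b_e),\qquad b_e=\mu_ej_e+O^1(\gamma)\ \text{ in every }C^k.\tag{4.4}$$
Here $j_e$ is a fixed function with $Lj_e=0$, where $L=\Delta_{S^2}+2$.

Precompose $Y$ with a diffeomorphism, and replace its outward normal by a transverse field $\mathbf n$, so that $Y$ is this radial parametrization and $\mathbf n=\nu$ for $|t|\ge\rho$. We do this by interpolating with a fixed cutoff in $t$. The changes are $O^1(\gamma)$ in every $C^k$ and vanish for $|t|\le\rho/2$.

*The equation.* Let $\psi_e$ be a fixed cutoff in $|t|$, equal to $1$ for $|t|\le2\rho$ and supported in $|t|<3\rho$. Let $\chi$ be a fixed cutoff in $|t|/\tau$, equal to $0$ for $|t|\le\tau$ and to $1$ for $|t|\ge2\tau$. We extend $\chi$ by $1$ away from the necks. Define the surface by
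$$Y+\tau\big(\chi(f_v-\langle a_{v,e},\nu\rangle)+w_e\big)\mathbf n\qquad\text{for }|t|\le2\rho,$$
and by
$$x_v+\Big(1+\tau f_v+\tau\sum_e\psi_e(b_e+w_e)\Big)\nu$$
outside the caps of radius $\rho$ about the edges of $\Gamma$ at $v$. The two formulas agree on their overlap. Let $\Sigma_v$ be the piece bounded by the waists $t=0$.

We claim that its mean curvature $H$ satisfies
$$\frac2\tau(1-H)=\chi Lf_v+\sum_e\big(\psi_eJ_ew_e+[L,\psi_e](w_e+\mu_ej_e)\big)+\mathcal E,\qquad \mathcal E=O^1(\tau^{2/3}).\tag{4.5}$$
The remainder is measured in $C^{0,1/2}_{-2/3}$ on the necks and in $C^{0,1/2}$ elsewhere.

On the radial part, (4.5) follows from (4.4), Taylor expansion, and $J_e=L+O^1(\tau)$. On a neck, put $g=f_v-\langle a_{v,e},\nu\rangle$, so that $\chi g$ is bounded in $C^{2,1/2}_2$. After rescaling by $1/\varrho$, the neck has bounded geometry with bounded derivatives in $\mu_e$, and the displacement is $O^1(\tau\varrho^{1/3})$. Hence
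$$\tfrac2\tau(1-H)=J_e(\chi g+w_e)+O^1(\tau\varrho^{-1/3}+\gamma).$$
By (4.2), for $|t|\ge\tau$ the coefficients of $\varrho^2(J_e-L)$ in the frame $\varrho\partial_t,\partial_\theta$ are $O^1(\tau+\tau^2/\varrho^2)$. Since $Lg=Lf_v$, we obtain
$$J_e(\chi g)-\chi Lf_v=O^1(\tau+\tau^2/\varrho^2).$$
This includes the terms involving derivatives of $\chi$, which are supported where $\varrho\asymp\tau$. Multiplying by $\varrho^{2/3}$ proves (4.5).

Let $Z\subset C^{2,1/2}_{4/3}$ be the subspace defined by two conditions. The Fourier modes $0,\pm1$ in $\theta$ have zero Cauchy data at $t=0$, and the other modes vanish at $|t|=3\rho$.

**Assertion 4.2.** *The operator $J_e:Z\to C^{0,1/2}_{-2/3}$ is invertible, and $J_e^{-1}=O^1(1)$.*

*Proof.* In the coordinate $s=\int_0^t dt/r$ we have $r\asymp\varrho\asymp\tau e^{|s|}$ and
$$r^2J_e=\partial_s^2+\partial_\theta^2+q,\qquad q=2r^2+2\sigma^2/r^2.$$
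Here $\int q\,ds\le C$, and $q\le2$ because $r+\sigma/r=z'\le1$. A right side of norm one becomes $O(\tau^{4/3}e^{4|s|/3})$ after multiplication by $r^2$.

For the modes $0,\pm1$, Gronwall's inequality bounds the fundamental solution by $Ce^{|s-s'|}$. As $4/3>1$, integration from $s=0$ gives a solution of size $O(\tau^{4/3}e^{4|s|/3})$.

On the other modes the Dirichlet problem is coercive. The $L^2(S^1)$ norm $y(s)$ of its solution satisfies
$$y''\ge2y-C\tau^{4/3}\cosh(4s/3)$$
wherever $y>0$. Since $16/9<2$, a multiple of $\tau^{4/3}\cosh(4s/3)$ is a barrier. Local elliptic estimates give the Hölder bound.

Finally, $Z$ does not depend on $\mu_e$ and $\partial J_e/\partial\mu_e$ is uniformly bounded. This gives the Lipschitz bound. $\square$

*The fixed point.* Let $\zeta=1-\sum\psi_e$, where this sum runs over all $2m$ lattice directions. Given $(f,w)$, define $(\tilde f,\tilde w)$ by
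$$\tilde w_e=-J_e^{-1}\mathcal E,$$
$$L\tilde f_v=-\sum_e[L,\psi_e](\tilde w_e+\mu_ej_e)-\Big(1-\sum_e\psi_e\Big)\mathcal E+\zeta\langle\lambda_v,\nu\rangle.$$
These sums are over the edges of $\Gamma$ at $v$. The vector $\lambda_v\in\mathbb R^3$ is the unique one making the right side orthogonal to $\ker L$, and $\tilde f_v\perp\ker L$.

Since $\mu_e\le\kappa+2$, we can choose $C_0$, and then $\tau$, so that this map preserves (4.1). By (4.3), (4.5) and Assertion 4.2, its Lipschitz constant is $o(1)$ in $(f,w)$ and $O(1)$ in $\xi$. It therefore has a unique fixed point in the supremum norm over $\Gamma$. At the fixed point $\chi Lf_v=Lf_v$, and (4.5) becomes
$$2(1-H)=\tau\zeta\langle\lambda_v,\nu\rangle.\tag{4.6}$$

The map at $v$ uses only data within distance $3$ of $v$. For two choices of $(\Gamma,\xi)$, let $d_v$ be the norm of the difference of the fixed points at $v$ and on the edges based there, with absent unknowns set equal to zero. Then
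$$d_v\le\tfrac1{16}\max_{|y-v|\le3}d_y+C\sum_{|y-v|\le3}\eta_y.$$
Iterating gives
$$d_v\le C\sum_y2^{-|v-y|}\eta_y.\tag{4.7}$$

*Forces and torques.* The flux through a waist is the integral of the conormal along it, minus twice the integral of the unit normal over a spanning disk. Both are oriented from $v$ to $v+e$. Define $F$ to be this flux divided by $2\pi\tau$. When $d=2$, the construction commutes with reflection in $\mathbb R^2$, so $F\in\mathbb R^2$.

After rescaling by $1/\tau$, the displacement near the waist is $O^1(\tau^{4/3})$. Thus $F=\mu_e\hat e+O^1(\tau^{4/3})$. Together with (4.3) and (4.7), this proves item 1.

By the divergence theorem and (4.6), the total flux leaving $\Sigma_v$ is
$$\tau\Big(\int_{S^2}\zeta\,\nu\otimes\nu+O(\tau)\Big)\lambda_v.$$
If it vanishes, then $\lambda_v=0$ and $H=1$ on $\Sigma_v$. In that case the torques about $x_v$ also sum to zero [7]. Each waist has length $O(\tau)$ and lies within $O(\tau)$ of the midpoint $x_v+e+\gamma(e+\xi)$. Its torque about that midpoint is therefore $O(\tau^2)$. Taking $\mathsf t$ to be this torque divided by $2\pi\tau$ proves item 2.

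*Embeddedness.* Under the hypotheses of item 3, the pieces fit together to form a connected, properly immersed surface with $H=1$. The bounds on curvature, area and Hausdorff distance follow from (4.1). Continuity follows from (4.7) and elliptic regularity.

Away from the necks the pieces are radial graphs of size $O(\tau)$, so self-intersections could occur only near the midpoint of two neighboring centers. If the corresponding edge is not in $\Gamma$, the two unit spheres are at distance at least $2\gamma/\kappa\gg\tau$, and the graphs are disjoint.

If the edge is in $\Gamma$, then (4.2) gives $|z(t)|\ge c(\tau+t^2)$ for $|t|\ge\tau$. Hence the Delaunay neck has an embedded tubular neighborhood of variable radius $c(\tau+t^2)$. The displacement is at most $C\tau\varrho^{4/3}\le C\tau^{2/3}(\tau+t^2)$, so the perturbed neck is embedded. This completes the proof of the proposition. $\square$

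## 5. Balanced configurations with prescribed vacancies.

For even $N$, a *cell* is an $N\Lambda$-translate of
$$\Big\{\sum_{i\le d}a_ie_i:\ a_i\in\mathbb Z,\ -N/2\le a_i<N/2\Big\}.$$
A *block of level $k$* is a parallelepiped of $32^k\times\dots\times32^k$ cells. Its side is $R_k=32^kN$. For $k\ge1$ it splits into $32^d$ *children* of level $k-1$. Its *sub-blocks* are the block itself and those obtained by repeated splitting.

**Proposition 5.1.** *There are constants $\kappa,N,k_0,c_0$ and $c_1\ge1$, and an $N\Lambda$-periodic set of edges called* switches, *such that the following holds for all small $\tau$. For every $V\subset N\Lambda$ there are a graph $\Gamma$, obtained from $\Lambda$ by deleting the vertices in $V$ and some switches, and an edge field $\xi$, with these properties.*

1. *The pair $(\Gamma,\xi)$ satisfies the hypotheses of item 3 of Proposition 4.1.*
2. *For some partition of $\Lambda$ into the $R_{k_0}\Lambda$-translates of a block of level $k_0$, every block satisfies*
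$$\Big|\frac{\#\text{edges of }\Gamma-\#\text{vertices of }\Gamma}{\#\text{cells}}-(c_0-c_1\bar\omega)\Big|\le\frac1{10},$$
*where $\bar\omega$ is the proportion of its cells that meet $V$.*

The proof occupies the rest of this section. We begin with the linear problem.

Let $\Pi\xi=\langle\xi,e\rangle e$. The symbol of $-\operatorname{div}\Pi\nabla$ is
$$\sum_i4\sin^2(\langle k,e_i\rangle/2)\,e_i\otimes e_i.$$
For $y\ne0$, the edges of the simplex that are not orthogonal to $y$ connect all its vertices, and so generate $\Lambda$. Hence both the symbol and its quadratic part at the origin are positive definite for $k\ne0$. The symbol is therefore at least $c|k|^2$ on the dual torus.

It follows that $\|\xi\|\le C\|\Pi\xi\|$ on the $\ell^2$ closure $\mathcal D$ of the gradients of finitely supported functions. It also follows that the Green's matrix $\mathcal G$ satisfies
$$|\nabla^j\mathcal G(x)|\le C(1+|x|)^{2-d-j},\qquad j=1,2,3;\tag{5.1}$$
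see [4, Section 6]. For a finitely supported edge field $s$, put
$$u(x)=-\sum_y\langle\nabla_y\mathcal G(x-y),s(y)\rangle,\qquad Ps=\nabla u.\tag{5.2}$$
Then $Ps$ is the unique element of $\mathcal D$ with $\operatorname{div}(\Pi Ps+s)=0$.

A *defect* is either a single edge, called a *cut*, or the set of $2m$ edges at a vertex, called a *vacancy*. Given a family of defects, let $D$ be their union. At each vacancy $v$, call the edges $[v,v+e_i]$, $i\le d$, *auxiliary*. They serve only to determine $u(v)$. Let $K$ be the set of edges in $D$ that are not auxiliary.

**Lemma 5.2.** *If the defects are sufficiently far apart, then $\|\xi\|\le C\|1_{K^c}\Pi\xi\|$ for all $\xi\in\mathcal D$, with $C$ depending only on $d$.*

*Proof.* The lattice graph is the one-skeleton of a tiling by triangles, or by regular tetrahedra and octahedra. Each tile is infinitesimally rigid, and two infinitesimal rigid motions that agree on a facet coincide.

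Let $v$ be the vertex of a vacancy or an endpoint of a cut. The tiles containing $v$ form a compact star-shaped set. The other tiles are thus connected through facets, and together they contain every neighbor of $v$.

Suppose that $\Pi\nabla u=0$ off $K$ in a sufficiently large fixed ball about $v$. Then $u$ agrees with one infinitesimal rigid motion at all neighbors of $v$. It agrees with it at $v$ as well, because $d$ independent edges at $v$ lie outside $K$. Consequently, for arbitrary $u$, the values of $\Pi\nabla u$ on $K$ are fixed linear combinations of nearby values off $K$. The lemma follows from the inequality for the perfect lattice. $\square$

For a single defect $D$, Lemma 5.2 shows that $I+1_K\Pi P$ is injective, and hence invertible, on fields supported in $D$. Let $s^D$ solve
$$s^D=-1_De-1_K\Pi Ps^D,\qquad\text{and put }\xi^D=Ps^D.\tag{5.3}$$

**Lemma 5.3.** *There is $\kappa\ge2$ such that $|\xi^D|\le\kappa/2$ everywhere, and $1+\langle\xi^D,e\rangle\ge2/\kappa$ on all edges not belonging to a vacancy.*

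*For a cut in direction $e_i$, we have $\sum s^D\otimes e=-\alpha\,e_i\otimes e_i$, where $\alpha=m/(m-d)$. For a vacancy, $\sum s^D\otimes e=-W$, where $W$ is symmetric and $\beta=\operatorname{tr}W$ satisfies $\beta/\alpha\le2m-2$.*

*Proof.* Call a scalar $\ell^2$ function $\sigma$ on the edges a *stress* if $\operatorname{div}(\sigma e)=0$. The field $s^D$ is parallel to the edges, so $\Pi\xi^D+s^D=\sigma e$ for a stress $\sigma$. By (5.3), $\sigma=-1$ on $K$. Balance at a vacancy and independence of its auxiliary edges then give $\sigma=-1$ on all of $D$.

If a stress $\sigma'$ vanishes on $D$, then $\sigma'e$ is orthogonal to both $\Pi\xi^D$ and $s^D$. So $\sigma$ is the unique stress of least norm equal to $-1$ on $D$. In particular it has all the lattice symmetries of $D$. Also,
$$\|\sigma\|^2=-\sum\langle s^D,e\rangle.$$

The orthogonal projection onto stresses has a Fourier multiplier of rank $m-d$. All edges are equivalent under lattice symmetries, so its diagonal entries are $1-d/m$. For a cut, this gives $s^D=-\alpha e$ and $\|\sigma\|^2=\alpha$. Thus $\sum_{D^c}\sigma^2\le2$.

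For a vacancy, assign $-1$ to its edges, $1/(d-1)$ to the edges joining two of its neighbors, and $0$ elsewhere. The neighbors form a regular hexagon or a cuboctahedron, and this assignment is a stress. Its squared norm is $6+6$ for $d=2$ and $12+24/4$ for $d=3$. Hence $\sum_{D^c}\sigma^2\le6$. Moreover $\beta/\alpha\le4$ for $d=2$, and $\beta/\alpha\le9$ for $d=3$.

The symmetry orbit of an edge outside $D$ has at least two elements for a cut, by point reflection in the midpoint of the cut. It has at least six elements for a vacancy. If $\sigma\le-1$ on such an edge, the preceding bounds force $\sigma$ to equal $-1$ on its orbit and on $D$, and to vanish elsewhere. This is impossible, because testing a finitely supported stress against $u(v)=v$ gives $\sum\sigma=0$.

Therefore $1+\langle\xi^D,e\rangle=1+\sigma>0$ off $D$. On a cut this quantity equals $\alpha$. Since $\xi^D\to0$ at infinity, $\kappa$ exists. $\square$

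We fix this $\kappa$. We extend $E(\Gamma,\xi)$ to all edge fields by first projecting each value of $\xi$ to the nearest point of $\mathcal C_e$. Item 1 of Proposition 4.1 remains valid.

*The switches.* The matrices $e_i\otimes e_i$ form a basis of the symmetric matrices, on which we use the Euclidean norm. Choose $t_0$, and then $n_0$, so large that for every symmetric $Z$ with $|Z|\le t_0$ and every $\omega\in\{0,1\}$ there are integers $|k_i|\le n_0$ with
$$\Big|Z+\omega W+\alpha\sum_ik_i\,e_i\otimes e_i\Big|\le t_0/16.\tag{5.4}$$
In each cell choose, periodically, $2n_0$ switches in each of the $m$ directions. Place them at distance at least $cN$ from one another, from the center of the cell, and from its complement.

From now on constants are independent of $N$, of $V$, and of the levels of blocks. The symbol $o(1)$ refers to $N\to\infty$ and is uniform in the other data. Given $N$, we take $\tau$ so small that $\gamma\le\varepsilon\le N^{-d-1}$.

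*The problem in a block.* A *selection* in a block $B$ is a set of its switches. These cuts, together with the vacancies at $V\cap B$, determine $D$, $K$ and a connected graph $\Gamma_B$ with no defects outside $B$. Let $s=s_B$ solve
$$s=1_B\big(-1_De-1_K\Pi Ps+E(\Gamma_B,Ps)+n_0\alpha N^{-d}e\big).\tag{5.5}$$
There is exactly one solution. Indeed, the equivalent equation for $\xi=Ps\in\mathcal D$ has linear part $-\operatorname{div}(1_{K^c}\Pi\xi)$, which is coercive by Lemma 5.2, and its nonlinear part is $C\varepsilon$-Lipschitz.

Put $F=1_{D^c}e+1_{K^c}\Pi\xi+E$. On $B$, this differs from $\Pi\xi+s$ by a constant multiple of $e$. So $\operatorname{div}F=0$ at the *interior* vertices of $B$, those whose neighbors all lie in $B$. At a vacancy this forces $F=0$ on the auxiliary edges. Hence $F=0$ on $D$, and $F$ sums to zero over the edges of $\Gamma_B$ at every interior vertex.

Our task is to find a selection for which $\xi$ satisfies the bounds required in Proposition 4.1. For a sub-block $Q$ with $|Q|$ vertices, define the matrix
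$$[s]_Q=|Q|^{-1}\sum_{\text{edges based in }Q}s\otimes e.$$
Let $X$ be the least number such that
$$|s|\le N^dX\ \text{ on }D,\qquad |s|\le X\ \text{ off }D,\qquad |[s]_Q|\le2^{-k}X\tag{5.6}$$
for every $k$ and every sub-block $Q$ of level $k$. Let $l$ be the level of $B$.

**Assertion 5.4.** *The following estimates hold.*

1. *For $x\in B$, we have $|Ps(x)-P(1_{D_x}s)(x)|\le CX\log N$. Here $D_x$ is a defect nearest to $x$, or is empty if there is none.*
2. *For a sub-block $Q$ of level $j$, we have $\|P(1_{B\setminus Q}s)\|_{\ell^2(Q)}\le C2^{-j}|Q|^{1/2}X\log N$.*
3. *The function $u$ in (5.2) satisfies $|u|\le C16^lN^dX$ within distance $1$ of $B$.*

*Proof.* Let $Q$ be a sub-block of level $k$. Suppose that $|\nabla\phi|\le a$ and $|\nabla^2\phi|\le a/R_k$ on $Q$ and within a fixed distance of it. In each sub-block $Q'$ of $Q$, pick a vertex, and let $L_{Q'}$ be the linear map that agrees there with $\nabla\phi$ on $e_1,\dots,e_d$. If $Q'$ has level $i$, then $|\nabla\phi-L_{Q'}e|\le Ca32^{i-k}$ on all edges based in $Q'$.

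In the sum $\sum_Q\langle s,\nabla\phi\rangle$, first replace $\nabla\phi$ by $L_{Q'}e$ on each cell $Q'$. Then replace each $L_{Q'}$ by the map of its parent, and continue up to $Q$. The average of $|s|$ on a cell is at most $CX$, so (5.6) gives
$$\Big|\sum_Q\langle s,\nabla\phi\rangle\Big|\le CaX|Q|\sum_{i=0}^k2^{-i}32^{i-k}\le CaX|Q|2^{-k}.\tag{5.7}$$

Fix $x$ within distance $1$ of $B$. Call a sub-block of level $k$ *far* if its distance from $x$ is at least $R_k$. Then $B$ is the disjoint union of its maximal far sub-blocks and a bounded number of *near* cells. A maximal far block of level $k$ lies within $CR_k$ of $x$, so there are boundedly many at each level.

By (5.1) and (5.7), each such block contributes at most $CX2^{-k}$ to $Ps(x)$, and at most $CX2^{-k}R_k$ to $u(x)$. The near cells contribute at most $CN^dX$ to $u(x)$. Their edges outside $D$ contribute at most $CX\log N$ to $Ps(x)$, and a defect at distance at least $cN$ contributes at most $CX$. This proves items 1 and 3.

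For item 2, let $x\in Q$ have distance $r$ from the complement of $Q$. Every block in the decomposition is contained in $Q$ or disjoint from it. Those disjoint from it have $R_k\ge cr$, and defects outside $Q$ are at distance at least $cN$ from $x$. Since $2^{-k}=(R_k/N)^{-1/5}$, we get
$$|P(1_{B\setminus Q}s)(x)|\le C(1+r/N)^{-1/5}X\log N.$$
Squaring and summing over $Q$ proves item 2. $\square$

A selection in $B$ restricts to each sub-block $Q$ and defines a solution $s_Q$ of the problem in $Q$.

**Assertion 5.5.** *If $Q$ has level $j$, then $|[s_B]_Q-[s_Q]_Q|\le o(1)\,2^{-j}(X+N^{-d})$.*

*Proof.* Put
$$z=1_Qs-s_Q,\qquad h=1_QP(1_{B\setminus Q}s),\qquad g=1_Q\big(E(\Gamma_B,Ps)-E(\Gamma_Q,Ps_Q)\big).$$
Let $K'$ be the part of $K$ in $Q$. Subtracting the two equations (5.5) gives
$$z=-1_{K'}\Pi(Pz+h)+g.\tag{5.8}$$
Test $\operatorname{div}(\Pi Pz+z)=0$ against $Pz$ and apply Lemma 5.2. This yields $\|Pz\|\le C(\|h\|+\|g\|)$.

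Item 1 of Proposition 4.1 gives
$$\|g\|\le C\varepsilon\big(\|Pz\|+\|h\|+(|Q|/R_j)^{1/2}\big),$$
where the last term accounts for vertices outside $Q$. Now use $R_j^{-1/2}\le2^{-j}$ and Assertion 5.4 to obtain
$$\|Pz\|+\|h\|\le C(X\log N+\varepsilon)2^{-j}|Q|^{1/2}.$$
The set $K'$ has at most $CN^{-d}|Q|$ edges. By (5.8) and the Cauchy–Schwarz inequality,
$$|Q|^{-1}\sum|z|\le C2^{-j}\big(N^{-d/2}X\log N+\varepsilon\big).$$
This proves the assertion. $\square$

Put $T_k=2^{-k}t_0N^{-d}$. Call a selection in $B$ *good* if $|[s_Q]_Q|\le T_k$ for every $k$ and every sub-block $Q$ of level $k$, including $B$ itself.

**Assertion 5.6.** *Suppose that $B$ is a cell, or that the selection is good in each child of $B$. For large $N$ the following hold.*

1. *We have $X\le CN^{-d}$, and $s=s^{D'}+o(1)$ on each defect $D'$.*
2. *On the edges based in $B$, we have $|\xi|\le\kappa$, and $\xi\in\mathcal C_e$ except possibly on vacancies.*
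3. *The antisymmetric part of $[s]_B$ has norm $o(1)T_l$.*

*Proof.* Off $D$, equation (5.5) gives $|s|\le CN^{-d}$. On a defect $D'$, compare (5.5) with (5.3). Item 1 of Assertion 5.4 and the invertibility of the single-defect equation give
$$|1_{D'}s-s^{D'}|\le C(X\log N+N^{-d}).$$
For a proper sub-block $Q$ of level $k$, Assertion 5.5 gives
$$2^k|[s]_Q|\le t_0N^{-d}+o(1)(X+N^{-d}).$$
If $l\ge1$, averaging over the children bounds $2^l|[s]_B|$ by twice this quantity. If $l=0$, the two pointwise estimates give $|[s]_B|\le CN^{-d}+o(1)X$. Altogether $X\le CN^{-d}+o(1)X$, which proves item 1.

It follows that $\xi(x)=\xi^{D_x}(x)+o(1)$ on $B$, with $\xi^{\emptyset}=0$. Lemma 5.3 now gives item 2.

By item 2, the torque identity of Proposition 4.1 applies at each interior vertex of $B$ that lies in $\Gamma_B$. Add these identities. The terms $\mathsf t$ cancel on edges with two interior endpoints. There are at most $C|B|/R_l$ other edges based in $B$, and each contributes $O(\varepsilon)$, because $e\times F=e\times E$. Therefore
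$$\Big|\sum_Be\times F\Big|\le\gamma\Big|\sum_B\nabla u\times F\Big|+C\varepsilon|B|/R_l.$$
Since $\operatorname{div}F=0$ at interior vertices, summation by parts and item 3 of Assertion 5.4 bound the sum on the right by $C16^l|B|/R_l$. Finally, $e\times F=e\times s$ on $B$. So the antisymmetric part of $[s]_B$ is at most $C\varepsilon2^{-l}=o(1)T_l$. $\square$

**Assertion 5.7.** *For large $N$ the following holds. For every block $B$, of any level $l$, and every symmetric $Z$ with $|Z|=\frac34T_l$, there is a good selection with $|\operatorname{sym}[s_B]_B-Z|\le\frac18T_l$.*

*Proof.* By item 3 of Assertion 5.6, the stated inequality implies $|[s_B]_B|\le T_l$ whenever the selections in the children are good. So it suffices to obtain this inequality using good selections in the children.

Consider first a cell with $\omega\in\{0,1\}$ vacancies, and cut $n_0+k_i$ switches in direction $e_i$. By (5.5) and Assertion 5.6,
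$$N^d[s]_{\rm cell}=-\omega W-\alpha\sum_ik_i\,e_i\otimes e_i+o(1).\tag{5.9}$$
Thus (5.4) proves the case $l=0$.

Assume the assertion at level $l-1$, and let $Q$ be a child of $B$. Consider the matrices $\operatorname{sym}[s_Q]_Q$ given by good selections. They have norm at most $T_{l-1}$. The support function of their convex hull is at least $\frac58T_{l-1}$ in every unit direction. The hull therefore contains $Z$, whose norm is $\frac38T_{l-1}$.

Choose good selections in the $32^d$ children independently at random, so that each of these matrices has expectation $Z$. Their average has variance at most $32^{-d}T_{l-1}^2$. For some choice, the average is within $T_{l-1}/32=T_l/16$ of $Z$. By Assertions 5.5 and 5.6, it differs from $\operatorname{sym}[s_B]_B$ by $o(1)T_l$. The errors are uniform in $l$, so one choice of $N$ serves for the whole induction. $\square$

*Proof of Proposition 5.1.* Take a good selection in a large block. Formula (5.9) holds in each of its cells, and $|[s]_Q|\le C2^{-k_0}N^{-d}$ on each sub-block $Q$ of level $k_0$. Taking traces, the average of $\alpha\sum_ik_i+\beta\omega$ over the cells of $Q$ is $O(2^{-k_0})+o(1)$.

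In one cell, the number of edges minus the number of vertices is
$$(m-1)N^d-mn_0-\sum_ik_i-(2m-1)\omega.$$
For large $k_0$ and $N$, the inequality in item 2 follows with
$$c_0=(m-1)N^d-mn_0,\qquad c_1=2m-1-\beta/\alpha\ge1.$$

Now take blocks exhausting $\Lambda$, each with a good selection. By Assertion 5.6, along a subsequence the graphs and the fields $\xi$ converge pointwise and the partitions of level $k_0$ agree. The limit field is a gradient and satisfies the required bounds. By item 1 of Proposition 4.1 the forces converge, so they sum to zero at every vertex of the limit graph. This graph is connected because its defects are isolated. $\square$

## 6. Minimal elements without area or genus density.

*Proof of Theorem 3.2.* Fix the constants of Proposition 5.1, and then take $\tau$ small. Let $\mathcal X$ be the set of all pairs $y=(\Gamma,\xi)$ satisfying the conclusions of that proposition for some set $V=V(y)$. These conditions are closed, so $\mathcal X$ is compact in the product topology. The group $N\Lambda$ acts on $\mathcal X$ by shifts. The map $y\mapsto V(y)$ is continuous, equivariant and onto $\{0,1\}^{N\Lambda}$.

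Write $M_y=M(\Gamma,\xi)$. The centers satisfy $|x_v-x_{v'}-2(v-v')|\le C\gamma|v-v'|$. Hence $M_y$ carries $V(y)$ when $\tau$ is small in terms of $\delta$. This proves item 1.

Let $\operatorname{Lim}(y)$ be the set of limits of shifts of $y$ along divergent sequences in $N\Lambda$. Every point of $M_y$ is within bounded distance of some $x_v$ with $v\in N\Lambda$. The continuity and equivariance in Proposition 4.1 therefore give
$$\mathcal T(M_y)=\{M_{y'}-p:\ y'\in\operatorname{Lim}(y),\ p\in M_{y'}\}.\tag{6.1}$$

Choose $y_*$ so that every finite pattern occurs infinitely often in $V(y_*)$, and put $M=M_{y_*}$. Then $V$ maps $\operatorname{Lim}(y_*)$ onto $\{0,1\}^{N\Lambda}$. Given a minimal subshift $\Omega$, choose a minimal nonempty closed shift-invariant set
$$\mathcal Y\subset\operatorname{Lim}(y_*)\cap V^{-1}(\Omega).$$
By minimality, $V(\mathcal Y)=\Omega$, and $\operatorname{Lim}(y)=\mathcal Y$ for every $y\in\mathcal Y$. By (6.1),
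$$\Delta=\{M_y-p:\ y\in\mathcal Y,\ p\in M_y\}$$
is a minimal set in $\mathcal T(M)$. The areas of its members grow like $R^d$, so it has dimension $d$. By the observation after Definition 3.1, the sets its members carry are exactly the members of $\Omega$. $\square$

*Proof of Corollary 3.3.* Put $d=n$ and identify $N\Lambda$ with $\mathbb Z^d$. We use a version of Oxtoby's construction [14]. Let $p_0=1$ and $p_k=100^kp_{k-1}$. At step $k\ge1$, give the symbol $k\bmod2$ to every point of
$$[-p_{k-1},p_{k-1}]^d+p_k\mathbb Z^d$$
that does not yet have a symbol. Let $V$ be the set of points with symbol $1$. Every finite pattern in $V$ recurs along a sublattice of finite index, so its orbit closure $\Omega$ is minimal.

The densities of the displayed periodic sets sum to less than $1/100$. Consider the ball about $0$ of radius $10^kp_{k-1}$, for large $k$. Steps $1,\dots,k-1$ fill a proportion at most $1/100+o(1)$ of its points, step $k$ fills a proportion $o(1)$, and step $k+1$ fills the rest. So the frequency of $V$ in balls about $0$ has lower limit below $1/10$ and upper limit above $9/10$.

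The set $V$ has no period $a\ne0$. Indeed, at least $99\%$ of the cube $[0,p_{k-1})^d$ has symbol $k\bmod2$. For large $k$, at least $99\%$ of its translate by $3p_{k-1}a$ has the other symbol.

In the preceding proof, choose $y\in\mathcal Y$ with $V(y)=V$, and let $\Sigma$ be a translate of $M_y$ through the origin. It is an embedded minimal element. By the observation after Definition 3.1, any translation preserving $\Sigma$ has length less than $1/10$. The same applies to its multiples, so it is zero.

Let $\mathcal N(R)$ be the number of cells with center in $\{|v|<R/2\}$, and let $\bar\omega(R)$ be the proportion of them that meet $V$. The ratio $\mathcal N(R)/R^d$ has a positive limit.

For large $R$, the surface $\Sigma\cap\mathbb B(R)$ lies between the two unions of pieces $\Sigma_v$ taken over the blocks of level $k_0$ contained in $\{|v|<(1\pm C\gamma)R/2\}$. The genus of such a union is the first Betti number of the corresponding graph. Every component of that graph reaches the boundary, so this is the number of edges minus the number of vertices, up to $O(R^{d-1})$.

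Since $N$ is fixed, we may take $\tau$ so small that Propositions 4.1 and 5.1 give, for all large $R$,
$$\Big|\frac{\operatorname{Area}[\Sigma\cap\mathbb B(R)]}{\mathcal N(R)}-4\pi\big(N^d-\bar\omega(R)\big)\Big|\le\frac15,\qquad \Big|\frac{\operatorname{Genus}[\Sigma\cap\mathbb B(R)]}{\mathcal N(R)}-\big(c_0-c_1\bar\omega(R)\big)\Big|\le\frac15.$$
The upper and lower limits of $\bar\omega(R)$ differ by more than $4/5$, and $c_1\ge1$. Hence neither ratio converges.

By (2.1), the lower and upper growth constants differ, for area and for genus. They are positive and finite by Theorems 2.2 and 2.4. $\square$

**Remark 6.1.** We do not claim that the coding in Theorem 3.2 is one-to-one. A surface also records which switches were cut, and different selections may balance the same set $V$.

## References

[1] C. Breiner and N. Kapouleas, *Embedded constant mean curvature surfaces in Euclidean three-space*, Math. Ann. 360 (2014).

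[2] H. Chen and M. Traizet, *Stacking disorder in periodic minimal surfaces*, SIAM J. Math. Anal. 53 (2021); arXiv:1908.06276.

[3] M. del Pino, M. Kowalczyk and J. Wei, *Concentration on curves for nonlinear Schrödinger equations*, Comm. Pure Appl. Math. 60 (2007).

[4] V. Ehrlacher, C. Ortner and A. V. Shapeev, *Analysis of boundary conditions for crystal defect atomistic simulations*, Arch. Ration. Mech. Anal. 222 (2016); arXiv:1306.5334.

[5] N. Kapouleas, *Complete constant mean curvature surfaces in Euclidean three-space*, Ann. of Math. 131 (1990).

[6] S. J. Kleene, *Constant mean curvature surfaces with prescribed finite topologies*, arXiv:2309.08344.

[7] N. Korevaar, R. Kusner and B. Solomon, *The structure of complete embedded surfaces with constant mean curvature*, J. Differential Geom. 30 (1989).

[8] L. Mazet and M. Traizet, *A quasi-periodic minimal surface*, Comment. Math. Helv. 83 (2008).

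[9] R. Mazzeo and F. Pacard, *Constant mean curvature surfaces with Delaunay ends*, Comm. Anal. Geom. 9 (2001).

[10] R. Mazzeo, F. Pacard and D. Pollack, *Connected sums of constant mean curvature surfaces in Euclidean 3 space*, J. Reine Angew. Math. 536 (2001).

[11] W. H. Meeks III, J. Pérez and G. Tinaglia, *Constant mean curvature surfaces*, arXiv:1605.02512.

[12] W. H. Meeks III and G. Tinaglia, *The Dynamics Theorem for CMC surfaces in $\mathbb R^3$*, J. Differential Geom. 85 (2010). Statement numbers refer to arXiv:0805.1427.

[13] F. Morabito and M. Traizet, *Non-periodic Riemann examples with handles*, Adv. Math. 229 (2012).

[14] J. C. Oxtoby, *Ergodic sets*, Bull. Amer. Math. Soc. 58 (1952).

[15] N. Wiener, *The ergodic theorem*, Duke Math. J. 5 (1939).
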